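\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Complete families of pointed curves]
{Complete families of pointed curves\\and the lifting conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Choi's lifting conjecture for complete subvarieties of $M_{g,n}$,
which holds in positive characteristic, is false over ${\mathbb C}$.
We also show that, for $g\ge 3$ and $n\ge 2$, a complete subvariety through a
very general complex point of $M_{g,n}$ has dimension at most $g-2$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Kodaira \cite{Kodaira} found families of smooth curves that vary in moduli
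although the base is complete. In other words, the moduli space $M_g$ can
contain complete subvarieties of positive dimension. When $g\ge 3$, the Satake
compactification gives a complete curve through every point of $M_g$; see
Chapter 2 of Harris and Morrison \cite{HM}. Diaz \cite{Diaz} proved that a
complete subvariety of $M_g$ has dimension at most $g-2$, and Looijenga
\cite{Looijenga} extended this to every characteristic. For the space
$M_{g,n}$ of smooth curves with $n\ge 1$ distinct marked points, the resulting
bound is $g-1$.

Complete subvarieties of $M_{g,n}$ are useful because covers branched at the
marked points give complete families of higher genus. So one would like to add
marked points to a complete family without letting them collide. Choi
\cite{Choi} formulated this as the {\bf lifting conjecture}:
\begin{quote}
Every complete subvariety $X\subset M_{g,n}$ is the image of a complete
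subvariety of $M_{g,n+1}$ under the map that forgets the last point.
\end{quote}
When $X$ is such an image we say that it {\bf lifts}. This is automatic for
$n=0$. The first substantial case is the complete surface in $M_{g,1}$ lying
over a complete curve in $M_g$. Zaal \cite{Zaal} lifted such a surface for
$g=3$ in characteristic $p>2$, and so obtained a complete surface in $M_6$.

Using Keel's work on semi-ample line bundles \cite{Keel}, Choi proved the
lifting conjecture in positive characteristic. He deduced that, in positive
characteristic, $M_{g,n}$ contains a complete surface through a general point
for all $g\ge 3$ and $n\ge 1$. Keel's criterion fails in characteristic zero,
as he showed with a line bundle on the square of a curve. This rules out the
method of proof but, as far as we know, the conjecture itself has remained
open over ${\mathbb C}$. For abelian varieties, Keel and Sadun \cite{KS} showed
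that the largest dimension of a complete family does depend on the
characteristic.

From now on we work over ${\mathbb C}$, varieties are irreducible and $g\ge 2$.
We prove the following.

\begin{theorem}\label{thm-main}
Let $n\ge 2$ and let $Z\subset M_{g,n}$ be a complete subvariety. Suppose that
at least one of the curves parametrised by $Z$ has a simple Jacobian. Then
either $Z$ is generically finite over its image in $M_g$, or $Z$ is a curve in
a single fibre of $M_{g,n}\to M_g$.
\end{theorem}

A very general curve, meaning one outside a countable union of proper
subvarieties of $M_g$, has a Jacobian with endomorphism ring ${\mathbb Z}$.
Therefore Diaz's theorem gives:

\begin{corollary}\label{cor-main}
For $g\ge 3$ and $n\ge 2$, a complete subvariety through a very general point
of $M_{g,n}$ has dimension at most $g-2$. In particular, no complete surface
passes through a very general point of $M_{3,n}$.
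\end{corollary}

We give two kinds of counterexample to the conjecture.

\begin{theorem}\label{thm-lift}
The lifting conjecture is false over ${\mathbb C}$. More precisely:
\begin{enumerate}
\item[(1)] For every $g\ge 3$ there is a complete surface in $M_{g,1}$ that
does not lift. More generally, there is such a surface in $M_{n(g-1)+1,\,n}$
for every $g\ge 3$ and $n\ge 1$.
\item[(2)] For every $g\ge 2$ there is a complete curve in $M_{g,2}$ that does
not lift.
\end{enumerate}
\end{theorem}

In genus three, the setting of Zaal's construction, we find exactly which
complete curves lie under a complete surface in $M_{3,n}$; see
Proposition~\ref{prop-genus3}. Our results do not improve Diaz's bound for
$M_g$ itself. We also leave open whether a complete curve passes through a
very general point of $M_{g,3}$.

The obstruction comes from the holomorphic Lefschetz formula, which we recall
in Section~\ref{sec-lefschetz}. Section~\ref{sec-families} contains the facts
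we need about families of curves. In Section~\ref{sec-proofs} we apply the
formula twice, once to a fibre of a family and once to its total space, and
then average the two identities over a Galois group. This gives
Proposition~\ref{prop-slopes}, from which Theorem~\ref{thm-main} follows. The
two parts of Theorem~\ref{thm-lift} are Propositions~\ref{prop-surfaces}
and~\ref{prop-curves}.

\section{Coincidences of holomorphic maps}\label{sec-lefschetz}

The material in this section is classical. We include proofs because we need
the statements for correspondences, whereas they are usually given for maps.

\subsection{The holomorphic Lefschetz formula}

Let $W$ and $X$ be smooth projective varieties of the same dimension $m$, and
let $p,q:W\to X$ be morphisms. Write $p_*$ for the Gysin map in cohomology.
Then $p_*q^*$ is an endomorphism of the rational Hodge structure $H^i(X)$, and
so it acts on $H^{0,i}(X)=H^i(X,{\mathcal O}_X)$. A {\bf coincidence} of $p$
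and $q$ is a point $w$ with $p(w)=q(w)$.

\begin{proposition}\label{prop-lefschetz}
If $p$ and $q$ have no coincidence then
$$
\sum_{i=0}^m(-1)^i\,{\rm tr}\bigl(p_*q^*\mid H^i(X,{\mathcal O}_X)\bigr)=0.
$$
\end{proposition}

\begin{proof}
We follow Section 3.4 of Griffiths and Harris \cite{GH}. Give $X$ a K\"ahler
metric and $X\times X$ the product metric. Choose harmonic bases $e_{ij}$ of
$H^{0,i}(X)$ and $e_{ij}^\vee$ of $H^{m,m-i}(X)$ with
$\int_Xe_{ij}\wedge e_{ik}^\vee=\delta_{jk}$.

Forms and currents on $X\times X$ split according to their holomorphic degrees
in the two factors, and $\bar\partial$ preserves this splitting. Let
$[\Delta]$ be the current of integration over the diagonal. Let $[\Delta]_0$
be its component of holomorphic degree $m$ in the first factor and $0$ in the
second. The current $[\Delta]$ is $\bar\partial$-cohomologous to its harmonic
representative. By the K\"unneth decomposition of the diagonal, the
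corresponding component of this representative is
$$
\Phi=\sum_{i,j}(-1)^i\,{\rm pr}_2^*e_{ij}\wedge{\rm pr}_1^*e_{ij}^\vee.
$$
Hence $\Phi-[\Delta]_0$ is $\bar\partial$-exact.

Now $[\Delta]_0$ is supported on $\Delta$, and Dolbeault cohomology may be
computed with either currents or smooth forms. So on the complement of $\Delta$
we have $\Phi=\bar\partial\Psi$ for a smooth $(m,m-1)$-form $\Psi$. By
hypothesis, $(p,q)$ maps $W$ into this complement. Stokes' theorem gives
$$
0=\int_W(p,q)^*\Phi=\sum_{i,j}(-1)^i\int_X(p_*q^*e_{ij})\wedge e_{ij}^\vee,
$$
which is the required identity.
\end{proof}

\subsection{The case of curves}

Let $F$ be a smooth projective curve of genus $g$ and let $p,q:W\to F$ be
morphisms from a smooth projective curve. Define
$$
\langle p,q\rangle={\rm tr}\bigl(p_*q^*\mid H^1(F,{\mathcal O}_F)\bigr).
$$
The maps $p_*$ and $p^*$ are adjoint for the Hodge inner products. Therefore
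$\langle q,p\rangle=\overline{\langle p,q\rangle}$. Also
$\langle p,p\rangle=g\deg p$.

\begin{corollary}\label{cor-curves}
If $p$ and $q$ have no coincidence then $\langle p,q\rangle=\deg p=\deg q$.
\end{corollary}

\begin{proof}
The map $p_*q^*$ acts on $H^0(F,{\mathcal O}_F)$ as multiplication by $\deg p$.
So Proposition~\ref{prop-lefschetz} says that $\langle p,q\rangle=\deg p$.
In the same way $\langle q,p\rangle=\deg q$. These two real numbers are complex
conjugate, and hence equal.
\end{proof}

\section{Complete families of curves}\label{sec-families}

\subsection{Families and marked points}

By a {\bf complete family} we mean a smooth projective morphism $\pi:S\to B$
whose fibres $S_t$ are connected curves of genus $g$, where $B$ is a smooth
projective curve and the moduli map $B\to M_g$ is not constant. The moduli
space $M_g[3]$ of curves with level three structure is finite over $M_g$ and
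carries a universal curve. So every complete curve in $M_g$ is the image of the
base of a complete family.

Let $S^{(n)}$ be the complement of all the diagonals in the $n$-fold fibre
power of $S$ over $B$. For a single curve $F$ we define $F^{(n)}\subset F^n$ in
the same way. We use the following two facts repeatedly.
\begin{enumerate}
\item[(F1)] The moduli maps $S^{(n)}\to M_{g,n}$ and $F^{(n)}\to M_{g,n}$ are
finite. Indeed, after a finite base change they are pulled back from finite maps
to $M_g[3]$ and then composed with the finite map that forgets the level
structure. In particular, preimages of complete subvarieties are complete.
\item[(F2)] On a complete closed subset of $S^{(n)}$ or $F^{(n)}$, the
projection to the first coordinate is finite. Indeed, its fibre over a point
$x$ of a curve $F$ is a complete subset of the affine variety
$(F-\{x\})^{n-1}$.
\end{enumerate}

\begin{definition}
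A {\bf free correspondence} on a complete family $\pi:S\to B$ is a complete
surface in $S^{(2)}$. Equivalently, it is a prime divisor of $S\times_BS$
disjoint from the diagonal.
\end{definition}

By (F2) and symmetry, a free correspondence is finite and surjective over $S$
under each of the two projections.

\subsection{Hodge bundles and slopes}\label{sec-hodge}

Let $\pi:S\to B$ be a complete family. The local system
${\mathbb V}=R^1\pi_*{\mathbb Q}$ is a polarised variation of Hodge structure
of weight one. Its graded piece of type $(0,1)$ is the vector bundle
$G=R^1\pi_*{\mathcal O}_S$, which has rank $g$ and is dual to the Hodge bundle.
Put $\lambda=-\deg G$. The determinant of the Hodge bundle is ample on $A_g$,
and $B\to A_g$ is not constant by Torelli's theorem. Hence
\begin{equation}\label{eq-lambda}
\lambda>0.
\end{equation}
Let ${\mathbb V}'\subset{\mathbb V}$ be a non-zero rational subvariation, with
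graded piece $G'$ of type $(0,1)$. The {\bf slope} of ${\mathbb V}'$ is
$-\deg G'/{\rm rank}\,G'$. If ${\mathbb V}'\neq{\mathbb V}$ then every
$H^1(S_t,{\mathbb Q})$ has a proper non-zero Hodge substructure, so no fibre
has a simple Jacobian.

We also need two standard results of Deligne. Consider any smooth projective
family of curves $C_u$ over a smooth connected variety $U$, and a fixed smooth
projective curve $F$.
\begin{enumerate}
\item[(D1)] For very general $u$, every morphism of Hodge structures
$H^1(F,{\mathbb Q})\to H^1(C_u,{\mathbb Q})$ remains a morphism under parallel
transport and has finite orbit under $\pi_1(U,u)$; see Proposition~7.5 of
\cite{Deligne-K3}.
\item[(D2)] Every $\pi_1(U,u)$-invariant class in $H^1(C_u,{\mathbb Q})$ is the
restriction of a class on any given smooth compactification of the total space;
see Th\'eor\`eme~4.1.1 of \cite{Deligne-Hodge}.
\end{enumerate}

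\section{Obstructions to adding a marked point}\label{sec-proofs}

We first show that a free correspondence forces the Jacobians of a complete
family to split. We then prove Theorem~\ref{thm-main} and treat the two parts of
Theorem~\ref{thm-lift} in turn. The last subsection concerns families whose
Jacobians do split, where free correspondences can exist.

\subsection{Two trace identities}

Let $\pi:S\to B$ be a complete family with a free correspondence $Z$, and let
$b$ be the genus of $B$. Choose a resolution of singularities $W\to Z$. The two
projections give generically finite morphisms $p,q:W\to S$ with no coincidence.
Put $f=\pi p=\pi q$ and $d=\deg p>0$.

Choose a dense Zariski open set $B^0\subset B$ over which $f$ is smooth and $p$
and $q$ are finite. For $t\in B^0$, the maps $p_t,q_t:W_t\to S_t$ define an
endomorphism $(p_t)_*q_t^*$ of the Hodge structure $H^1(S_t,{\mathbb Q})$.
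Together these form an endomorphism $\tau$ of ${\mathbb V}$ over $B^0$. Since
$\pi_1(B^0)\to\pi_1(B)$ is onto, $\tau$ extends to an endomorphism of the local
system over $B$. By continuity it preserves the Hodge filtration. So it induces
an endomorphism of $G$, which we also call $\tau$.

The characteristic polynomial of $\tau$ on $G$ has constant coefficients, as $B$
is complete. Therefore $G$ is a direct sum of generalised eigenbundles
$G_\alpha$. Write
$$
r_\alpha={\rm rank}\,G_\alpha,\qquad \lambda_\alpha=-\deg G_\alpha.
$$

\begin{proposition}\label{prop-traces}
With this notation,
$$
\sum_\alpha\alpha\,r_\alpha=d,\qquad \sum_\alpha\alpha\,\lambda_\alpha=0.
$$
\end{proposition}

\begin{proof}
For the first identity, take $t\in B^0$, apply Corollary~\ref{cor-curves} to
each connected component of $W_t$ and add the results.

For the second, we compute the traces of $T=p_*q^*$ on $H^i(S,{\mathcal O}_S)$.
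On these groups the Gysin map $p_*$ is induced by the trace morphism
$Rp_*{\mathcal O}_W\to{\mathcal O}_S$, since both maps are Serre dual to the
pull-back of $(2,2-i)$-forms. Thus $T$ is induced by the composite
$$
R\pi_*{\mathcal O}_S\longrightarrow Rf_*{\mathcal O}_W
\longrightarrow R\pi_*{\mathcal O}_S
$$
of pull-back by $q$ and trace along $p$. This composite acts on
$\pi_*{\mathcal O}_S={\mathcal O}_B$ as multiplication by $d$. Over $B^0$ the
map $p$ is finite and flat, so its trace commutes with restriction to fibres.
Hence the composite acts on $R^1\pi_*{\mathcal O}_S=G$ as $\tau$ over $B^0$, and
therefore over all of $B$.

It follows that $T$ is compatible with the Leray spectral sequence, which gives
$$
0\to H^1(B,{\mathcal O}_B)\to H^1(S,{\mathcal O}_S)\to H^0(B,G)\to 0,
\qquad H^2(S,{\mathcal O}_S)=H^1(B,G).
$$
The endomorphism $\tau-\alpha$ is nilpotent on $G_\alpha$, and so on
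$H^i(B,G_\alpha)$. Thus the traces of $T$ in degrees $0$, $1$ and $2$ are
$$
d,\qquad db+\sum_\alpha\alpha\,h^0(G_\alpha),\qquad
\sum_\alpha\alpha\,h^1(G_\alpha).
$$
Now apply Proposition~\ref{prop-lefschetz} to the surface $S$. Using
Riemann--Roch on $B$, and then the first identity, we find
\begin{eqnarray*}
0 & = & d(1-b)-\sum_\alpha\alpha\,\chi(G_\alpha) \\
& = & d(1-b)-\sum_\alpha\alpha\bigl(r_\alpha(1-b)-\lambda_\alpha\bigr)
\ =\ \sum_\alpha\alpha\,\lambda_\alpha.
\end{eqnarray*}
\end{proof}

The eigenvalues $\alpha$ are algebraic numbers, whereas $r_\alpha$ and
$\lambda_\alpha$ are integers. This lets us replace each $\alpha$ by the mean
of its Galois conjugates.

\begin{proposition}\label{prop-slopes}
If a complete family has a free correspondence then ${\mathbb V}$ has a non-zero
rational subvariation whose slope is not $\lambda/g$. In particular, no fibre of
the family has a simple Jacobian.
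\end{proposition}

\begin{proof}
Let $P_1,\ldots,P_s$ be the distinct irreducible factors over ${\mathbb Q}$ of
the characteristic polynomial of $\tau$ on ${\mathbb V}$. Then ${\mathbb V}$ is
the direct sum of the rational subvariations
${\mathbb V}_j=\ker P_j(\tau)^{2g}$. The piece of type $(0,1)$ of
${\mathbb V}_j$ is the sum of those $G_\alpha$ for which $P_j(\alpha)=0$. Let
$g_j$ be its rank and $-\ell_j$ its degree.

Let $t_j\in{\mathbb Q}$ be the mean of the roots of $P_j$, and let
$L\subset{\mathbb C}$ be a number field containing the roots of all the $P_j$.
The ${\mathbb Q}$-linear map $[L:{\mathbb Q}]^{-1}{\rm Tr}_{L/{\mathbb Q}}$
fixes ${\mathbb Q}$ and sends every root of $P_j$ to $t_j$. Applying it to
Proposition~\ref{prop-traces} gives
$$
\sum_jt_jg_j=d,\qquad \sum_jt_j\ell_j=0.
$$
If $\ell_j/g_j=\lambda/g$ for every $j$ then $d\lambda/g=0$. This contradicts
\eqref{eq-lambda}. So some ${\mathbb V}_j$ has slope different from that of
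${\mathbb V}$, and in particular it is a proper subvariation.
\end{proof}

\subsection{Subvarieties containing a simple Jacobian}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $Z_0$ be the image of $Z$ in $M_g$ and suppose that $\dim Z>\dim Z_0$. Then
every fibre of $Z\to Z_0$ has positive dimension. If $Z_0$ is a point then (F1)
and (F2) show that $Z$ is a curve, as required.

Otherwise, choose a complete curve in $Z_0$ through a point with simple
Jacobian, and let $\pi:S\to B$ be a complete family whose base maps onto this
curve. By (F1), the preimage of $Z$ in $S^{(n)}$ is complete. All its fibres over
$B$ have positive dimension, so it has a component $Z'$ of dimension at least
two. By (F2), $Z'$ is finite over $S$. Hence $Z'$ is a surface, and so is its
image in $S^{(2)}$ under the first two coordinates. This image is a free
correspondence, contrary to Proposition~\ref{prop-slopes}.
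\end{proof}

\subsection{Surfaces that do not lift}

Let $g\ge 3$ and $n\ge 1$. Since a complete curve passes through each point of
$M_g$, there is a complete family $\pi:S\to B$ one of whose fibres has a simple
Jacobian. After a finite base change, we may suppose that $\pi$ has a section and
that the relative Jacobian has a section of exact order $n$. These define an
\'etale cyclic cover $S'\to S$ of degree $n$ for which the fibres of $S'\to B$
are connected, of genus $g'=n(g-1)+1$. A curve of genus $g'$ has only finitely
many automorphisms, and so only finitely many cyclic quotients. Therefore
$S'\to B$ varies in moduli and is a complete family.

Let $\sigma$ generate the covering group. Define $X\subset M_{g',n}$ to be the
image of the map
$$
S'\longrightarrow M_{g',n},\qquad
x\longmapsto\bigl(S'_t;\,x,\sigma x,\ldots,\sigma^{n-1}x\bigr)
\quad\hbox{for }x\in S'_t.
$$
By (F1), $X$ is a complete surface. When $n=1$ it is the full preimage in
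$M_{g,1}$ of a complete curve in $M_g$.

\begin{proposition}\label{prop-surfaces}
The surface $X$ does not lift.
\end{proposition}

\begin{proof}
Suppose that a complete subvariety $X'\subset M_{g',n+1}$ maps onto $X$. In the
preimage of $X'$ in $(S')^{(n+1)}$, consider the closed set $Z'$ of points of the
form $(x,\sigma x,\ldots,\sigma^{n-1}x,y)$. This set is complete by (F1). Since
$X'$ maps onto $X$, every $x\in S'$ occurs.

The point $y$ is not in the $\sigma$-orbit of $x$, so $x$ and $y$ have distinct
images in $S$. Sending each point of $Z'$ to this pair of images gives a complete
subset of $S^{(2)}$ that projects onto $S$. A component of it dominating $S$ is a
surface by (F2), and hence is a free correspondence. This contradicts
Proposition~\ref{prop-slopes}.
\end{proof}

\subsection{Curves that do not lift}

Let $F$ be a curve of genus $g\ge 2$ whose Jacobian $J$ has endomorphism ring
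${\mathbb Z}$. The difference map $F\times F\to J$ contracts the diagonal
$\Delta$, and its other fibres are finite. Its Stein factorisation gives a normal
projective surface $Y$ and a morphism $F\times F\to Y$ that sends $\Delta$ to a
point $o$ and maps $F^{(2)}$ isomorphically onto $Y-\{o\}$.

Choose a very ample divisor $H$ on $Y$, and use the same letter for its pull-back
to $F\times F$. Embed $Y$ in projective space by $|3H|$. The hyperplanes missing
$o$ form an affine space. Let $U$ be the open subset of those that cut out a
smooth curve $B_u$. Each $B_u$ is a connected complete curve in $F^{(2)}$. Let
$x_1,x_2:B_u\to F$ be its two coordinates. By Corollary~\ref{cor-curves} they
have the same degree $d>0$, and
\begin{equation}\label{eq-gram}
\langle x_1,x_1\rangle=\langle x_2,x_2\rangle=gd,\qquad
\langle x_1,x_2\rangle=\langle x_2,x_1\rangle=d.
\end{equation}

The next lemma adapts familiar arguments of Lefschetz and Weil about general
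hyperplane sections.

\begin{lemma}\label{lem-general}
For very general $u\in U$ the following hold.
\begin{enumerate}
\item[(1)] Every morphism of Hodge structures
$H^1(F,{\mathbb Q})\to H^1(B_u,{\mathbb Q})$ is a rational linear combination of
$x_1^*$ and $x_2^*$.
\item[(2)] If $N$ is a line bundle on $F$ with $x_1^*N\cong x_2^*N$ on $B_u$,
then $\deg N=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complement of $U$ in the affine space consists of hyperplanes tangent to
$Y-\{o\}$. If it is a hypersurface then its general point gives a curve with a
single node. As affine space is simply connected, $\pi_1(U)$ is generated by loops
around such points. These loops act unipotently on $H^1(B_u,{\mathbb Q})$, by the
Picard--Lefschetz formula. So every class with finite orbit is invariant.

By (D1), the image of the given morphism therefore consists of invariant classes.
The total space of the family $B_u$ is birational over $F\times F$ to the product
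of $F\times F$ and a projective space. So by (D2) all invariant classes come from
$H^1(F\times F,{\mathbb Q})$. Polarisable Hodge structures are semisimple, and
hence the morphism lifts to a morphism
$$
H^1(F,{\mathbb Q})\longrightarrow H^1(F\times F,{\mathbb Q})
=H^1(F,{\mathbb Q})\oplus H^1(F,{\mathbb Q}).
$$
Both components of this are rational scalars, because ${\rm End}(J)={\mathbb Z}$.

(2) Fix an integer $e\neq 0$. The pairs $(u,N)$ with $x_1^*N\cong x_2^*N$ on $B_u$
form a closed subset $\Sigma$ of $U\times{\rm Pic}^e(F)$, and the image of
$\Sigma$ in $U$ is closed. There are only countably many $e$, so it suffices to
show that this image is not all of $U$. Suppose that it is.

By \eqref{eq-gram}, the trace of $(x_{1*}-x_{2*})(x_1^*-x_2^*)$ on
$H^1(F,{\mathcal O}_F)$ is $2(g-1)d\neq 0$. So the homomorphism
$x_1^*-x_2^*:J\to{\rm Pic}^0(B_u)$ is non-zero, and its kernel is finite because
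$J$ is simple. The order $k$ of this kernel is determined by the map on integral
cohomology, and so is independent of $u$. Thus, for $(u,N)\in\Sigma$, the bundle
$N^k$ depends only on $u$. The resulting map $U\to{\rm Pic}^{ke}(F)$ has closed
graph and complete target, so it is a morphism. It is constant because $U$ is
rational. Call its value $N_0$. Then the line bundle
$$
{\mathcal L}={\rm pr}_1^*N_0\otimes{\rm pr}_2^*N_0^{-1}
$$
on $F\times F$ is trivial on every $B_u$. In particular,
\begin{equation}\label{eq-L}
{\mathcal L}\cdot H=0,\qquad{\mathcal L}\cdot\Delta=0,\qquad
{\mathcal L}^2=-2k^2e^2\neq 0.
\end{equation}

Take a general pencil of hyperplane sections of $Y$ and pull it back to
$F\times F$. Exactly one member contains $\Delta$. By Bertini's theorem, that
member has only one other component. The remaining members are smooth or have a
single node, and we claim that they are irreducible. Otherwise one of them is
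$B'+B''$ with $B'\cdot B''=1$. We may suppose that $c=H\cdot B'$ satisfies
$1\le c\le 3H^2/2$. Then $(B')^2=3c-1$, and the Hodge index theorem gives
$$
(3c-1)H^2\le c^2\le 3cH^2/2.
$$
This is impossible for $c\ge 1$, proving the claim. Thus every component of every
member of the pencil has its class in the rational span of $H$ and $\Delta$.

Blow up the base points of the pencil. The pull-back of ${\mathcal L}$ is trivial
on the general fibres, so it is represented by a divisor supported on fibres.
Pushing this divisor forward, we see that the class of ${\mathcal L}$ lies in the
span of $H$ and $\Delta$. This contradicts \eqref{eq-L}.
\end{proof}

\begin{proposition}\label{prop-curves}
For very general $u\in U$, the image of $B_u$ in $M_{g,2}$ is a complete curve
that does not lift.
\end{proposition}

\begin{proof}
Write $B=B_u$. Its image is a complete curve by (F1). Suppose that this curve
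lifts. Using (F1) again, we find a complete curve in $F^{(3)}$ whose first two
coordinates map it onto $B$. Let $W$ be its normalisation. Thus we have a map
$h:W\to B$ of some degree $m>0$, and a map $y:W\to F$ that has no coincidence
with $x_1h$ or with $x_2h$.

By Lemma~\ref{lem-general}(1) we may write $h_*y^*=a_1x_1^*+a_2x_2^*$ on
$H^1(F,{\mathbb Q})$. Corollary~\ref{cor-curves} gives
$\langle x_ih,y\rangle=md$ for $i=1,2$. Using \eqref{eq-gram}, these two
equations become
$$
ga_1+a_2=m,\qquad a_1+ga_2=m.
$$
Hence $a_1=a_2=m/(g+1)$.

On $B\times F$, let $D_i$ be the graph of $x_i$ and let $D$ be the divisor
$(h,y)_*W$. These three divisors are pairwise disjoint. We have just shown that
the correspondence $(g+1)D-mD_1-mD_2$ induces the zero map from $H^1(F)$ to
$H^1(B)$. A correspondence with this property is linearly equivalent to a sum of
fibres of the two projections; see Theorem~11.5.1 of Birkenhake and Lange
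\cite{BL}. So there are line bundles $M'$ on $B$ and $M$ on $F$ with
$$
{\mathcal O}\bigl((g+1)D-mD_1-mD_2\bigr)\cong
{\rm pr}_B^*M'\otimes{\rm pr}_F^*M.
$$
Restricting to a fibre of ${\rm pr}_B$ gives $\deg M=(g+1)m-2m=(g-1)m$.

Now restrict to $D_i\cong B$, whose normal bundle is $x_i^*K_F^{-1}$. We obtain
$x_i^*K_F^m\cong M'\otimes x_i^*M$. So the line bundle $N=K_F^m\otimes M^{-1}$
satisfies
$$
x_1^*N\cong M'\cong x_2^*N,\qquad \deg N=(g-1)m\neq 0.
$$
This contradicts Lemma~\ref{lem-general}(2).
\end{proof}

This completes the proof of Theorem~\ref{thm-lift}.

\subsection{Families with split Jacobians}

Theorem~\ref{thm-main} fails without the hypothesis on the Jacobians. For
example, let $S'\to S$ be an \'etale double cover of a complete family, with
connected fibres. The graph of the covering involution is a free correspondence
on $S'$, and it gives a complete surface in $M_{2g-1,2}$ lying over a curve in
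$M_{2g-1}$. Here Proposition~\ref{prop-traces} reduces to the known fact that the
invariant and anti-invariant parts of the Hodge bundle have the same degree.

In genus three we can say exactly what happens. By Diaz's theorem and (F2), every
complete surface in $M_{3,n}$ lies over a complete curve in $M_3$. The
construction in the second half of the next proof is a relative form of an idea
of Gonz\'alez-D\'{\i}ez and Harvey \cite{GDH}, who keep points of a fixed curve
apart by means of a map to an elliptic curve.

\begin{proposition}\label{prop-genus3}
Let $B_0\subset M_3$ be a complete curve and let $n\ge 2$. There is a complete
surface in $M_{3,n}$ lying over $B_0$ if and only if there is an elliptic curve
$E$ to which every curve parametrised by $B_0$ has a non-constant map.
\end{proposition}

\begin{proof}
Let $\pi:S\to B$ be a complete family whose base maps onto $B_0$.

Suppose that the surface exists. As in the proof of Theorem~\ref{thm-main}, the
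family has a free correspondence. By Proposition~\ref{prop-slopes},
${\mathbb V}$ has a proper non-zero rational subvariation. Since ${\mathbb V}$
has rank six, either this subvariation or its orthogonal complement has rank two.
It defines a family of elliptic curves over $B$, each an isogeny factor of the
corresponding Jacobian. Their $j$-invariant is a holomorphic function on $B$, and
so is constant. This gives $E$.

Conversely, suppose that $E$ exists. Apply (D1) to a non-constant map from a very
general fibre to $E$. After a finite base change, we get a homomorphism from the
relative Jacobian to $B\times E$ that is non-zero on every fibre. We may also
suppose that $\pi$ has a section. The Abel--Jacobi map then gives a morphism
$\phi:S\to E$ that is non-constant on every fibre. Choose distinct points
$c_1,\ldots,c_n$ of $E$. In the $n$-fold fibre power of $S$, consider the closed
subset
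$$
\bigl\{(x_1,\ldots,x_n)\ :\
\phi(x_1)-c_1=\phi(x_2)-c_2=\cdots=\phi(x_n)-c_n\bigr\}.
$$
It is finite and surjective over $B\times E$, so it has a component of dimension
two. It misses the diagonals because the $c_i$ are distinct. By (F1), the image
of this component in $M_{3,n}$ is a complete surface lying over $B_0$.
\end{proof}

\end{document}
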